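\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Corona factorization and weak infinite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The C*-algebra of continuous functions on a compact Hausdorff space has the corona factorization property if and only if the space is weakly infinite-dimensional.
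All ideals of a separable type~I C*-algebra have this property if and only if its spectrum is weakly infinite-dimensional.
These characterisations subsume the finite-dimensional cases due to Pimsner--Popa--Voiculescu and Kucerovsky--Ng, as well as R{\o}rdam's counterexample over an infinite product of spheres.
For each $m\geq 2$, every strongly infinite-dimensional compact space carries a continuous field of Hilbert spaces whose $m$-fold sum is trivial, but whose $(m-1)$-fold sum has no nowhere vanishing section.
\end{abstract}
\maketitle

\section{Introduction}

Bundles with infinite-dimensional fibres tend to be trivial, provided that the base space is not too large.
For example, a separable continuous field $E$ of infinite-dimensional Hilbert spaces over a finite-dimensional compact space is always trivial~\cite{dixmierdouady}.
Over $\prod_{n\geq 1}S^2$, on the other hand, $E\oplus E$ can be trivial while $E$ is not~\cite{rordam:finiteinfinite}.
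This article determines exactly which spaces are ``too large'' in the latter sense, and then answers the same question for type~I C*-algebras.

A C*-algebra $A$ has the \emph{corona factorization property} when this phenomenon does not occur for Hilbert $A$-modules.
The property arose in extension theory, where it makes full unital extensions absorbing in the nuclear sense~\cite{elliottkucerovsky,kucerovskyng:unitary}.
It also governs whether a C*-algebra $D$ is stable as soon as some matrix algebra $M_m(D)$ is~\cite{kucerovskyng:regularity}, which fails in general~\cite{rordam:stability}.

The meaning of ``too large'' turns out to come from classical dimension theory.
A compact space is \emph{weakly infinite-dimensional} when any infinite sequence of pairs of disjoint closed sets can be separated by closed sets with empty intersection.
This includes all finite-dimensional spaces, and many others.
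The remaining spaces, such as the Hilbert cube, are \emph{strongly infinite-dimensional}.
The spectrum of a C*-algebra need not be compact or Hausdorff, and there we impose the condition on its locally closed compact Hausdorff subsets.
We prove the following.

\begin{theorem*}
For a compact Hausdorff space $X$, the C*-algebra $C(X)$ has the corona factorization property if and only if $X$ is weakly infinite-dimensional.

For a separable type~I C*-algebra $A$, every ideal of $A$ has the corona factorization property if and only if the spectrum of $A$ is weakly infinite-dimensional.
\end{theorem*}

\begin{corollary*}
A separable C*-algebra that is subhomogeneous, or of type~I with Hausdorff spectrum, has the corona factorization property if and only if its spectrum is weakly infinite-dimensional.
\end{corollary*}

Earlier work left a gap between the sufficient conditions and the counterexamples.
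That $C(X)$ has the property for finite-dimensional compact metric spaces $X$ follows from work of Pimsner, Popa and Voiculescu~\cite{ppv}.
Kucerovsky and Ng extended this to type~I algebras of finite decomposition rank~\cite{kucerovskyng:typeI}.
Further sufficient conditions, in terms of nuclear dimension, are due to Ng and Winter~\cite{ngwinter} and to Robert~\cite{robert}, who also allows nuclear dimension $\omega$.
In the other direction, the property was known to fail for $\prod_n S^2$, and hence for compact metric spaces containing a Hilbert cube, by an Euler class computation~\cite{rordam:finiteinfinite,kucerovskyng:typeI}; see also~\cite[Section~2]{ng:survey}.
Ortega, Perera and R{\o}rdam observe that failure of the property appears to be an infinite-dimensional phenomenon~\cite[Section~1]{opr}.
Our theorem identifies the kind of infinite-dimensionality responsible.
Chigogidze and Valov had earlier detected weak infinite-dimensionality in $C(X)$ in a different way, through a variant of real rank~\cite{chigogidzevalov}.

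Neither direction of the proof uses algebraic topology.
For sufficiency, a basis of $E\oplus E$ consists of pairs $(a_n,b_n)$, and at each point at least one of $a_n\pm b_n$ is long.
Weak infinite-dimensionality lets us choose enough of these signs continuously to obtain a nowhere vanishing section of $E$.
For necessity, a strongly infinite-dimensional space need not contain any spheres, or even arcs.
We therefore replace characteristic classes by a fixed point argument, in the spirit of the nontrivial field of Dixmier and Douady~\cite{dixmierdouady}.

The article is organised as follows.
Section~\ref{sec:dimension} collects what we need from dimension theory, and Section~\ref{sec:corona} does the same for Hilbert modules.
Section~\ref{sec:halving} treats weakly infinite-dimensional spaces and Section~\ref{sec:density} treats strongly infinite-dimensional ones, which together give the first half of the Theorem.
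The second half and the Corollary follow in Section~\ref{sec:typeI}.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:further} lists some questions that we do not settle.

\section{Dimension}\label{sec:dimension}

In this section we recall weak infinite-dimensionality and put it in the forms used later.
The material is classical~\cite[Chapter~6]{engelking}, but the proofs are short enough to include.

\begin{definition}\label{def:wid}
Let $X$ be a compact Hausdorff space.
A sequence $(A_j,B_j)_{j\geq 1}$ of pairs of disjoint closed subsets is \emph{inessential} when there are $N$ and continuous functions $g_1,\ldots,g_N\colon X\to\R$ without a common zero, such that $g_j>0$ on $A_j$ and $g_j<0$ on $B_j$.
Otherwise it is \emph{essential}.
The space $X$ is \emph{weakly infinite-dimensional} when every such sequence is inessential, and \emph{strongly infinite-dimensional} otherwise.
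\end{definition}

By Urysohn's lemma and compactness, this agrees with the definition by separating sets in the introduction.
The first lemma provides the choice of signs.

\begin{lemma}\label{lem:signs}
Let $X$ be weakly infinite-dimensional, and let $\varphi_1,\varphi_2,\ldots\colon X\to\R$ be continuous.
There are $N$ and continuous $h_1,\ldots,h_N\colon X\to[-1,1]$ such that for every $x\in X$ some $n\leq N$ satisfies
\[
  |h_n(x)|=1 \qquad\text{and}\qquad h_n(x)\varphi_n(x)\geq-\tfrac12 .
\]
\end{lemma}
\begin{proof}
Apply Definition~\ref{def:wid} to $A_n=\{\varphi_n\geq\frac12\}$ and $B_n=\{\varphi_n\leq-\frac12\}$, and set $h_n=g_n/\max_{j\leq N}|g_j|$.
At each $x$ some $h_n(x)$ is $\pm1$.
If it is $1$ then $x\notin B_n$, and if it is $-1$ then $x\notin A_n$.
Either way $h_n(x)\varphi_n(x)>-\frac12$.
\end{proof}

Strong infinite-dimensionality, in turn, yields a substitute for Brouwer's fixed point theorem.
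Maps with the following coincidence property are called universal by Holszty\'nski~\cite{holsztynski}.

\begin{lemma}\label{lem:coincidence}
Let $X$ be strongly infinite-dimensional, and let $S$ be homeomorphic to a cube $[-1,1]^d$ with $d\geq1$.
There are continuous $f_1,f_2,\ldots\colon X\to S$ such that, for every $N$ and all continuous $g_1,\ldots,g_N\colon X\to S$, some $x\in X$ satisfies $f_n(x)=g_n(x)$ for all $n\leq N$.
\end{lemma}
\begin{proof}
By grouping coordinates into blocks of length $d$, it suffices to treat $S=[-1,1]$.
Take an essential sequence $(A_n,B_n)$, and let $f_n$ equal $1$ on $A_n$ and $-1$ on $B_n$.
Suppose that no $x$ exists for $g_1,\ldots,g_N$.
By compactness $\max_{n\leq N}|f_n-g_n|>\varepsilon$ everywhere, for some $0<\varepsilon<1$.
The functions $f_n-(1-\varepsilon)g_n$ then have no common zero.
They are positive on $A_n$ and negative on $B_n$, contradicting essentiality.
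\end{proof}

To pass to type~I algebras we will also need the countable sum theorem.

\begin{lemma}\label{lem:sum}
If a compact metric space is a countable union of closed weakly infinite-dimensional subsets, then it is weakly infinite-dimensional.
\end{lemma}
\begin{proof}
Write $X=\bigcup_k X_k$ for the union, where we may assume each $X_k$ is nonempty.
Given pairs $(A_j,B_j)$, choose continuous $f_j$ equal to $1$ on $A_j$ and $-1$ on $B_j$.
Partition the indices $j$ into infinite sets $I_k$.
For each $k$ there are functions $g_j$ on $X_k$, for finitely many $j\in I_k$, that have no common zero and have the required signs on $A_j\cap X_k$ and $B_j\cap X_k$.
Extend each $g_j$ continuously to $X$ and add $c\,d(-,X_k)f_j$.
This does not change $g_j$ on $X_k$, and by compactness it produces the required signs on all of $A_j$ and $B_j$ once the constant $c$ is large.
Put $g_j=f_j$ for the remaining indices.
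Now the $g_j$ have no common zero in $X$, and by compactness this already holds for finitely many of them.
\end{proof}

\section{Corona factorization}\label{sec:corona}

Here we fix terminology for Hilbert modules, following~\cite{lance}, and state the known results on stability that we use.
Ideals are closed and two-sided, and $\K$ denotes the compact operators on $\ell^2$.
A C*-algebra $D$ is \emph{stable} when $D\simeq D\otimes\K$; ideals and quotients of stable algebras are stable.

Let $A$ be a $\sigma$-unital C*-algebra, and write $H_A=\ell^2(A)$.
Call a Hilbert $A$-module $E$ \emph{trivial} when $E\simeq H_A$, and write $E^m$ for the direct sum of $m$ copies of $E$.
Kasparov's stabilisation theorem says that $E\oplus H_A$ is trivial for countably generated $E$~\cite[Chapter~6]{lance}.
So a countably generated module is trivial as soon as it has a trivial orthogonal summand.

\begin{definition}\label{def:cfp}
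A $\sigma$-unital C*-algebra $A$ has the \emph{corona factorization property} when a countably generated Hilbert $A$-module $E$ is trivial whenever $E^m$ is trivial for some $m\geq1$.
\end{definition}

The usual definition asks that every full projection in the multiplier algebra of $A\otimes\K$ be equivalent to $1$.
The two agree.
Indeed, that multiplier algebra consists of the adjointable operators on $H_A$, and the ranges of its projections $P$ are, up to isomorphism, the countably generated modules $E$.
Now $P$ is full exactly when $1$ is subequivalent to a sum of $m$ copies of $P$ for some $m$, that is, when some $E^m$ has a trivial orthogonal summand.

\begin{lemma}\label{lem:cancel}
If $A$ is unital and $F\oplus A^k$ is trivial, then $F$ is trivial.
\end{lemma}
\begin{proof}
We have $F\simeq(1-p)H_A$ for a compact projection $p$.
Let $q_n$ project onto the first $n$ coordinates of $H_A$, so that $q_npq_n\to p$ in norm.
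For large $n$, functional calculus gives a projection $p'\leq q_n$ with $\|p-p'\|<1$.
Then $p$ and $p'$ are unitarily equivalent.
Hence $F\simeq(1-p')H_A$, which has the trivial orthogonal summand $(1-q_n)H_A$.
\end{proof}

The following results enter only in Section~\ref{sec:typeI}.

\begin{theorem}\label{thm:known}
Let $A$ be a separable C*-algebra.
\begin{enumerate}
\item[(a)] A countably generated Hilbert $A$-module $E$ is trivial if and only if $E$ is full and its algebra $\K(E)$ of compact operators is stable.
\item[(b)] The algebra $A$ has the corona factorization property if and only if a full hereditary subalgebra $D\subseteq A\otimes\K$ is stable whenever some $M_m(D)$ is stable.
\item[(c)] If an ideal $J\subseteq A$ has the corona factorization property, and both $J$ and $A/J$ are stable, then $A$ is stable.
\item[(d)] If $A$ is the closure of an increasing sequence of stable subalgebras, then $A$ is stable.
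\end{enumerate}
\end{theorem}
\begin{proof}
Part~(a) is due to Brown~\cite[Theorem~4.23]{brown:semicontinuity}.
Parts~(b) and~(c) are due to Kucerovsky and Ng~\cite{kucerovskyng:regularity}; see also~\cite[Theorems~4.1 and~4.2]{ng:survey}.
Part~(d) is due to Hjelmborg and R{\o}rdam~\cite[Corollary~4.1]{hjelmborgrordam}.
\end{proof}

\section{Halving}\label{sec:halving}

We now show that, over a weakly infinite-dimensional space, triviality passes from $E^2$ to $E$.
An element $u$ of a Hilbert $C(X)$-module is \emph{nowhere vanishing} when $\ip{u}{u}(x)>0$ for all $x\in X$.
The next lemma is the only step where the dimension of $X$ is used.

\begin{lemma}\label{lem:dense}
Let $X$ be a weakly infinite-dimensional compact Hausdorff space, and let $E$ be a Hilbert $C(X)$-module with $E^2$ trivial.
Then the nowhere vanishing elements are dense in $E$.
\end{lemma}
\begin{proof}
Fix $v\in E$ and $0<\varepsilon<1$, and set $\varepsilon_n=2^{-n}\varepsilon$.
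Let $(a_n,b_n)\in E^2$ correspond to the standard basis of $H_{C(X)}$, so that
\[
  \ip{a_n}{a_n}+\ip{b_n}{b_n}=1 .
\]
For $w\in E$, the coordinates of $(w,0)$ and $(0,w)$ in this basis are $\ip{a_n}{w}$ and $\ip{b_n}{w}$.
Both therefore tend to zero in norm.
After passing to a subsequence we may assume that
\begin{equation}\label{eq:sparse}
  \|\ip{c}{w}\|\leq\frac{\varepsilon_n}{16}
  \qquad\text{for }c\in\{a_n,b_n\}\text{ and }w\in\{v,a_1,b_1,\ldots,a_{n-1},b_{n-1}\}.
\end{equation}
Apply Lemma~\ref{lem:signs} to $\varphi_n=2\operatorname{Re}\ip{a_n}{b_n}$ to obtain $h_1,\ldots,h_N$, and define
\[
  w_n=a_n+h_nb_n,
  \qquad\qquad
  u=v+\sum_{n=1}^N\varepsilon_nw_n .
\]
Because $\|w_n\|\leq2$, we have $\|u-v\|\leq2\varepsilon$.
Because $|h_n|\leq1$ and the $\varepsilon_n$ decrease, \eqref{eq:sparse} gives
\[
  \|\ip{w_n}{v}\|\leq\frac{\varepsilon_n}{8},
  \qquad\qquad
  \|\ip{w_n}{w_k}\|\leq\frac{\varepsilon_{\max(n,k)}}{4}\leq\frac{\varepsilon_n}{4}\quad(k\neq n).
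\]
Now let $x\in X$, and choose $n$ as in Lemma~\ref{lem:signs}.
Since $h_n(x)^2=1$,
\[
  \ip{w_n}{w_n}(x)=1+h_n(x)\varphi_n(x)\geq\tfrac12 .
\]
It follows that
\[
  |\ip{w_n}{u}(x)|
  \geq\frac{\varepsilon_n}{2}-\frac{\varepsilon_n}{8}-\frac{\varepsilon_n}{4}\sum_{k\neq n}\varepsilon_k
  \geq\frac{\varepsilon_n}{8}>0 .
\]
So $\ip{u}{u}(x)>0$ by the Cauchy--Schwarz inequality.
\end{proof}

From here we build a basis one vector at a time, as Dixmier and Douady do in the finite-dimensional case~\cite{dixmierdouady}.

\begin{proposition}\label{prop:halving}
If a compact Hausdorff space $X$ is weakly infinite-dimensional, then $C(X)$ has the corona factorization property.
\end{proposition}
\begin{proof}
Write $A=C(X)$, and let $E$ be countably generated.
First suppose that $E^2$ is trivial.
Let $v_1,v_2,\ldots$ list generators of $E$, each one infinitely often.
We construct orthonormal $u_1,u_2,\ldots\in E$ such that $v_k$ lies within $1/k$ of $u_1A+\cdots+u_kA$.

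Suppose $u_1,\ldots,u_k$ have been chosen, where $k\geq0$.
They span an orthogonal summand isomorphic to $A^k$; call its complement $F$.
Then $F^2\oplus A^{2k}\simeq E^2$, so $F^2$ is trivial by Lemma~\ref{lem:cancel}.
Lemma~\ref{lem:dense} provides a nowhere vanishing $u\in F$ within $1/(k+1)$ of the projection of $v_{k+1}$ onto $F$.
Take $u_{k+1}=u\ip{u}{u}^{-1/2}$.

The resulting orthonormal sequence spans a dense submodule of $E$, so $E$ is trivial.

In general, if $E^m$ is trivial and $2^j\geq m$, then $E^{2^j}$ is trivial by stabilisation.
Applying the first part $j$ times shows that $E$ is trivial.
\end{proof}

\begin{corollary}\label{cor:locallycompact}
Let $U$ be a second countable locally compact Hausdorff space whose compact subsets are weakly infinite-dimensional.
Then $C_0(U)$ has the corona factorization property.
\end{corollary}
\begin{proof}
A Hilbert $C_0(U)$-module $E$ consists of the sections vanishing at infinity of a continuous field of Hilbert spaces over $U$~\cite{takahashi}.
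Suppose $E^m$ is trivial.
By Proposition~\ref{prop:halving} the field is trivial over each compact subset of $U$, and hence is locally trivial of rank $\aleph_0$.
Over a paracompact space, every locally trivial field of rank $\aleph_0$ is trivial~\cite[Lemma~10.8.7]{dixmier}.
\end{proof}

\section{Density matrices}\label{sec:density}

Next we construct counterexamples over an arbitrary strongly infinite-dimensional space.
Fix $m\geq2$.
Let $S$ be the set of \emph{density matrices} on $\C^m$, that is, positive semidefinite matrices of trace one.
It is a compact convex set of dimension $m^2-1$, and so is homeomorphic to a cube.

\begin{definition}
For a compact Hausdorff space $X$ and a continuous map $f\colon X\to S$, let $E_f$ be the closed submodule of $C(X,\C^m)$ generated by the $m$ columns of $f^{1/2}$.
\end{definition}

Every $s\in E_f$ has $s(x)$ in the range of $f(x)^{1/2}$ for all $x$, because this condition holds for the generators and defines a closed submodule.

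\begin{lemma}\label{lem:trivialsum}
For any continuous maps $f_1,f_2,\ldots\colon X\to S$, the module $E=\bigoplus_nE_{f_n}$ is countably generated and $E^m$ is trivial.
\end{lemma}
\begin{proof}
Each $E_{f_n}$ has $m$ generators.
Together they form an element of $E_{f_n}^m$ whose inner product with itself is $\tr f_n=1$.
So $C(X)$ is an orthogonal summand of each $E_{f_n}^m$, and $H_{C(X)}$ is an orthogonal summand of $E^m$.
\end{proof}

To find zeros of sections we use the nearest point map, as in the Hartman--Stampacchia theorem on variational inequalities~\cite{hartmanstampacchia}.
Give the Hermitian $m\times m$ matrices the inner product $\tr(yz)$, and let $r(y)$ be the point of $S$ closest to $y$.
The map $r$ is continuous, and satisfies
\begin{equation}\label{eq:nearest}
  \tr\big((y-r(y))(\sigma-r(y))\big)\leq0\qquad\text{for all }\sigma\in S .
\end{equation}

\begin{lemma}\label{lem:vanishing}
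Let $\rho\in S$, let $s_1,\ldots,s_{m-1}$ lie in the range of $\rho^{1/2}$, and put $T=\sum_is_is_i^*$.
If $r(\rho-T)=\rho$, then every $s_i$ is zero.
\end{lemma}
\begin{proof}
For $y=\rho-T$, inequality~\eqref{eq:nearest} says that $\tr(T\rho)\leq\tr(T\sigma)$ for all $\sigma\in S$.
The rank of $T$ is at most $m-1$, so we may let $\sigma$ project onto a line in its kernel.
This gives
\[
  \sum_i\|\rho^{1/2}s_i\|^2=\tr(T\rho)\leq0 .
\]
Thus $s_i$ lies in both the kernel and the range of the Hermitian matrix $\rho^{1/2}$, and hence vanishes.
\end{proof}

\begin{proposition}\label{prop:counterexample}
Let $X$ be a strongly infinite-dimensional compact Hausdorff space, and let $m\geq2$.
There is a countably generated Hilbert $C(X)$-module $E$ such that $E^m$ is trivial but $E^{m-1}$ has no nowhere vanishing element.
In particular, $E^k$ is full but not trivial for $1\leq k<m$.
\end{proposition}
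\begin{proof}
Take $f_n\colon X\to S$ as in Lemma~\ref{lem:coincidence}, and set $E=\bigoplus_nE_{f_n}$.
Then $E^m$ is trivial by Lemma~\ref{lem:trivialsum}, and so $E$ is full.

Suppose that $s\in E^{m-1}$ is nowhere vanishing, with components $s_{n,i}\in E_{f_n}$ for $n\geq1$ and $1\leq i<m$.
The series $\ip{s}{s}=\sum_n\sum_i\ip{s_{n,i}}{s_{n,i}}$ converges uniformly to a function bounded away from zero.
So there is $N$ such that the $s_{n,i}$ with $n\leq N$ have no common zero.
Define continuous maps $g_1,\ldots,g_N\colon X\to S$ by
\[
  g_n(x)=r\Big(f_n(x)-\sum_{i=1}^{m-1}s_{n,i}(x)s_{n,i}(x)^*\Big).
\]
Lemma~\ref{lem:coincidence} gives a point $x$ with $g_n(x)=f_n(x)$ for all $n\leq N$.
By Lemma~\ref{lem:vanishing}, $s_{n,i}(x)=0$ for all $n\leq N$ and all $i$, which contradicts the choice of $N$.

Finally, for $k<m$ the module $E^k$ is a summand of $E^{m-1}$.
It therefore has no nowhere vanishing element either, and cannot be trivial.
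\end{proof}

\begin{theorem}\label{thm:commutative}
For a compact Hausdorff space $X$, the following are equivalent:
\begin{itemize}
\item $X$ is weakly infinite-dimensional;
\item $C(X)$ has the corona factorization property;
\item for some $m\geq2$, triviality of $E^m$ implies triviality of $E^{m-1}$ for all countably generated Hilbert $C(X)$-modules $E$.
\end{itemize}
\end{theorem}
\begin{proof}
The first point implies the second by Proposition~\ref{prop:halving}.
The second implies the third by taking $m=2$.
The third implies the first by Proposition~\ref{prop:counterexample}.
\end{proof}

\section{Type I algebras}\label{sec:typeI}

It remains to carry Theorem~\ref{thm:commutative} along composition series.
Let $A$ be a separable type~I C*-algebra.
Its spectrum $\widehat A$ is second countable, and the locally closed subsets of $\widehat A$ are the spectra of the subquotients of $A$.
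We will use Brown's theorem that a separable C*-algebra is stably isomorphic to each of its full hereditary subalgebras~\cite{brown:stable}.

\begin{definition}
Call $\widehat A$ \emph{weakly infinite-dimensional} when every locally closed subset of $\widehat A$ that is compact and Hausdorff is weakly infinite-dimensional.
\end{definition}

This condition passes to subquotients of $A$.
It also passes to hereditary subalgebras of $A\otimes\K$, whose spectra are open in $\widehat A$.

By a \emph{commutative series} of length $\lambda$ we mean an increasing family of ideals $(J_\alpha)_{\alpha\leq\lambda}$, indexed by a countable ordinal, such that:
\begin{itemize}
\item $J_0=0$ and $J_\lambda=A$;
\item $J_\beta$ is the closure of $\bigcup_{\alpha<\beta}J_\alpha$ for limit ordinals $\beta$;
\item $J_{\alpha+1}/J_\alpha$ is stably isomorphic to $C_0(U_\alpha)$, for a possibly empty locally compact Hausdorff space $U_\alpha$.
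\end{itemize}
The spaces $U_\alpha$ then partition $\widehat A$ into locally closed subsets.

\begin{lemma}\label{lem:series}
Every separable type~I C*-algebra $A$ has a commutative series.
If $A$ has one of length $\lambda$, then so does every hereditary subalgebra of $A\otimes\K$.
\end{lemma}
\begin{proof}
Every nonzero quotient of $A$ has a nonzero commutative hereditary subalgebra~\cite[Section~6.1]{pedersen}, and that subalgebra is stably isomorphic to the ideal it generates.
Transfinite recursion thus produces a strictly increasing series, which is countable because $A$ is separable.

If $D\subseteq A\otimes\K$ is hereditary, set $D_\alpha=D\cap(J_\alpha\otimes\K)$.
This is the closed span of $D(J_\alpha\otimes\K)D$, so the condition at limit ordinals holds.
The quotient $D_{\alpha+1}/D_\alpha$ is a hereditary subalgebra of $C_0(U_\alpha)\otimes\K$, and so is stably isomorphic to $C_0(V)$ for an open $V\subseteq U_\alpha$.
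\end{proof}

The following induction has the same shape as the one that Kucerovsky and Ng use for finite decomposition rank~\cite{kucerovskyng:typeI}.

\begin{proposition}\label{prop:stable}
Let $A$ be a separable type~I C*-algebra with weakly infinite-dimensional spectrum.
If $M_m(A)$ is stable for some $m$, then $A$ is stable.
\end{proposition}
\begin{proof}
We prove this for all $A$ and $m$ at once, by induction on the length $\lambda$ of a commutative series.
If $\lambda=0$ then $A=0$.
For $\alpha<\lambda$, the ideal $M_m(J_\alpha)$ of $M_m(A)$ is stable, so $J_\alpha$ is stable by the induction hypothesis.
If $\lambda$ is a limit ordinal, then it has a cofinal sequence, and Theorem~\ref{thm:known}(d) shows that $A$ is stable.

Suppose $\lambda=\alpha+1$, and write $J=J_\alpha$.
By Lemma~\ref{lem:series}, the induction hypothesis applies to every hereditary subalgebra of $J\otimes\K$.
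So $J$ has the corona factorization property by Theorem~\ref{thm:known}(b).

Compact subsets of $U_\alpha$ are closed in $U_\alpha$, hence locally closed in $\widehat A$, and hence weakly infinite-dimensional.
Thus $C_0(U_\alpha)$ has the corona factorization property by Corollary~\ref{cor:locallycompact}.
Now $A/J$ is isomorphic to a full hereditary subalgebra of $C_0(U_\alpha)\otimes\K$, and $M_m(A/J)$ is stable.
So $A/J$ is stable by Theorem~\ref{thm:known}(b).
Therefore $A$ is stable by Theorem~\ref{thm:known}(c).
\end{proof}

For the converse, we lift the counterexamples of Section~\ref{sec:density} from a quotient.

\begin{lemma}\label{lem:lift}
Let $A$ be a separable C*-algebra with a quotient $A/J$ that is stably isomorphic to $C(X)$, where $X$ is strongly infinite-dimensional.
For each $m\geq2$ there is a full hereditary subalgebra $D\subseteq A\otimes\K$ such that $M_m(D)$ is stable, but $M_k(D)$ is not stable for $1\leq k<m$.
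\end{lemma}
\begin{proof}
Write $B=A\otimes\K$ and $H=H_{C(X)}$, and identify $(A/J)\otimes\K$ with $\K(H)$.
Realise the module $E$ of Proposition~\ref{prop:counterexample} as an orthogonal summand of $H$.
Let $D$ be the preimage of $\K(E\oplus0)$ under the quotient map $M_2(B)\to\K(H\oplus H)$.
It is a hereditary subalgebra of $M_2(B)\simeq B$.
It is full, because it contains the kernel of the quotient map and has full image.
For $k<m$ the quotient $\K(E^k)$ of $M_k(D)$ is not stable by Theorem~\ref{thm:known}(a), so neither is $M_k(D)$.

After permuting coordinates, $M_m(D)$ is the preimage of $\K(E^m\oplus0)$ under
\[
  \theta\colon M_2(M_m(B))\to\K(H^m\oplus H^m).
\]
Since $E^m\simeq H^m$, there is a self-adjoint unitary $w$ on $H^m\oplus H^m$ that exchanges the orthogonal summands $E^m\oplus0$ and $0\oplus H^m$.
We have $w=\exp(i\pi q)$ for the projection $q=(1-w)/2$.
A surjection of separable C*-algebras extends to a surjection of multiplier algebras~\cite[Proposition~3.12.10]{pedersen}, so $q$ lifts along $\theta$ to a self-adjoint multiplier $\tilde q$.
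Conjugation by $\exp(i\pi\tilde q)$ carries $M_m(D)$ onto the preimage of $\K(0\oplus H^m)$.
That preimage is
\[
  \begin{pmatrix}M_m(J)&M_m(J)\\M_m(J)&M_m(A)\end{pmatrix}\otimes\K ,
\]
which is stable.
\end{proof}

\begin{theorem}\label{thm:typeI}
For a separable type~I C*-algebra $A$, the following are equivalent:
\begin{itemize}
\item $\widehat A$ is weakly infinite-dimensional;
\item a hereditary subalgebra $D\subseteq A\otimes\K$ is stable whenever some $M_m(D)$ is stable;
\item every ideal of $A$ has the corona factorization property.
\end{itemize}
\end{theorem}
\begin{proof}
The first point implies the second by Proposition~\ref{prop:stable} applied to $D$.
The second implies the third by Theorem~\ref{thm:known}(b).

Suppose the first point fails, so that some locally closed compact Hausdorff $Z\subseteq\widehat A$ is strongly infinite-dimensional.
Being second countable, $Z$ is metrisable.
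Take a commutative series for $A$.
The countably many sets $Z\cap U_\alpha$ cover $Z$, and each is locally closed in $Z$, hence a countable union of compact sets.
By Lemma~\ref{lem:sum}, some $U_\alpha$ contains a strongly infinite-dimensional compact set $X$.
Then $C(X)$ is a quotient of $C_0(U_\alpha)$, so $J_{\alpha+1}$ has a quotient that is stably isomorphic to $C(X)$.
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:known}(b), the ideal $J_{\alpha+1}$ lacks the corona factorization property.
\end{proof}

\begin{corollary}\label{cor:hausdorff}
Let $A$ be a separable C*-algebra that is subhomogeneous, or of type~I with Hausdorff spectrum.
Then $A$ has the corona factorization property if and only if $\widehat A$ is weakly infinite-dimensional.
\end{corollary}
\begin{proof}
Sufficiency is part of Theorem~\ref{thm:typeI}.
If $\widehat A$ is not weakly infinite-dimensional, the proof of that theorem gives ideals $J\subseteq I$ of $A$ such that $I/J$ is stably isomorphic to $C(X)$, with $X$ strongly infinite-dimensional.
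It suffices to arrange that $I/J$ is a direct summand of $A/J$.
It is then a quotient of $A$, so Lemma~\ref{lem:lift} and Theorem~\ref{thm:known}(b) apply to $A$ itself.

If $\widehat A$ is Hausdorff, then the compact open subset $X$ of the spectrum of $A/J$ is also closed, so $I/J$ is a direct summand.

If $A$ is subhomogeneous, the irreducible representations of each given dimension form a locally closed subset of $X$~\cite[Section~3.6]{dixmier}.
By Lemma~\ref{lem:sum} we may shrink $X$, and so enlarge $J$, until they all have the same dimension.
Then $I/J$ is homogeneous with compact spectrum, and hence unital.
A unital ideal is a direct summand.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate both directions of the characterisation, and then show why Theorem~\ref{thm:typeI} has to mention ideals.

\begin{example}
For $m=2$ the set $S$ is a three-dimensional ball whose boundary is $\C P^1=S^2$.
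The field associated to the identity map of $S$ has fibre $\C^2$ in the interior, and restricts to the Hopf line bundle on the boundary.
So over the Hilbert cube $\prod_nS$, with the coordinate projections as the maps $f_n$, the module of Lemma~\ref{lem:trivialsum} restricts to the sum of Hopf bundles over $\prod_nS^2$ used in~\cite{rordam:finiteinfinite}.
Filling in the spheres is what allows the example to be pulled back to every strongly infinite-dimensional space without becoming trivial.
\end{example}

\begin{example}
A compact metric space that is a countable union of finite-dimensional subspaces is weakly infinite-dimensional~\cite[Section~6.1]{engelking}.
Pol constructed a weakly infinite-dimensional compact metric space $X$ that is not such a union~\cite{pol}.
By Corollary~\ref{cor:hausdorff}, every separable continuous-trace C*-algebra with spectrum $X$ nevertheless has the corona factorization property.
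\end{example}

\begin{example}
There are strongly infinite-dimensional compact metric spaces $X$ in which every closed subset of positive dimension is again strongly infinite-dimensional~\cite{rubin}.
Such a space contains no arc, let alone a product of spheres.
By Theorem~\ref{thm:commutative}, $C(X)$ lacks the corona factorization property.
In fact, a quotient of $C(X)$ has that property only when it is approximately finite-dimensional.
\end{example}

\begin{example}\label{ex:unitisation}
Let $Q$ be the Hilbert cube, and let $A$ be the unitisation of $J=C(Q)\otimes\K$.
The spectrum of $A$ is not weakly infinite-dimensional, but $A$ does have the corona factorization property.
By~\cite[Section~5]{opr}, this amounts to the following statement in the Cuntz semigroup: if $(x_n)$ is a full sequence, $x'\ll x_1$, and $x_n\leq my_n$ for all $n$, then $x'\leq y_1+\cdots+y_k$ for some $k$.
As $A$ is unital, $x'$ lies below a multiple of $[1]$, and $y_n$ is full for large $n$.
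So it suffices to show that $[1]\leq y+z$ whenever $y$ and $z$ are full.

Let $q_n\in J$ be the standard approximate unit of constant projections of rank $n$.
A full positive $a\in A\otimes\K$ has nonzero image in $\K$, so $t^*at=(1+c)\otimes e_{11}$ for some $t\in A\otimes\K$ and $c\in J$.
Compressing by $1-q_n$ for large $n$ shows that $[1-q_n]\leq[a]$.
Since $[q_n]\leq[1-q_l]$ for all $n$ and $l$, we get $[1]=[1-q_n]+[q_n]\leq y+z$.
\end{example}

\section{Further work}\label{sec:further}

Theorems~\ref{thm:commutative} and~\ref{thm:typeI} leave some neighbouring questions unanswered.
\begin{itemize}
\item Is there a purely topological description of the compact spaces over which \emph{every} separable continuous field of infinite-dimensional Hilbert spaces is trivial?
Proposition~\ref{prop:counterexample} shows that they must be weakly infinite-dimensional.
The argument of Section~\ref{sec:halving} gives no converse, because it can only be iterated finitely often.

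\item Which separable type~I C*-algebras have the corona factorization property themselves, regardless of their ideals?
Example~\ref{ex:unitisation} shows that the condition of Corollary~\ref{cor:hausdorff} is not necessary in general.

\item If $X$ is a weakly infinite-dimensional compact metric space, then by Theorem~\ref{thm:known}(c) any separable C*-algebra with ideal $C(X)\otimes\K$ and stable quotient is stable.
Does this fail for every strongly infinite-dimensional $X$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{brown:stable}
L.~G. Brown.
\newblock Stable isomorphism of hereditary subalgebras of {C}*-algebras.
\newblock {\em Pacific Journal of Mathematics}, 71:335--348, 1977.

\bibitem{brown:semicontinuity}
L.~G. Brown.
\newblock Semicontinuity and multipliers of {C}*-algebras.
\newblock {\em Canadian Journal of Mathematics}, 40:865--988, 1988.

\bibitem{chigogidzevalov}
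A.~Chigogidze and V.~Valov.
\newblock {C}*-algebras of infinite real rank.
\newblock arXiv:math/0205142, 2002.

\bibitem{dixmier}
J.~Dixmier.
\newblock {\em {C}*-algebras}.
\newblock North-Holland, 1977.

\bibitem{dixmierdouady}
J.~Dixmier and A.~Douady.
\newblock Champs continus d'espaces hilbertiens et de {C}*-alg\`ebres.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 91:227--284, 1963.

\bibitem{elliottkucerovsky}
G.~A. Elliott and D.~Kucerovsky.
\newblock An abstract {V}oiculescu--{B}rown--{D}ouglas--{F}illmore absorption theorem.
\newblock {\em Pacific Journal of Mathematics}, 198:385--409, 2001.

\bibitem{engelking}
R.~Engelking.
\newblock {\em Theory of Dimensions, Finite and Infinite}.
\newblock Heldermann, 1995.

\bibitem{hartmanstampacchia}
P.~Hartman and G.~Stampacchia.
\newblock On some non-linear elliptic differential-functional equations.
\newblock {\em Acta Mathematica}, 115:271--310, 1966.

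\bibitem{hjelmborgrordam}
J.~Hjelmborg and M.~R{\o}rdam.
\newblock On stability of {C}*-algebras.
\newblock {\em Journal of Functional Analysis}, 155:153--170, 1998.

\bibitem{holsztynski}
W.~Holszty\'nski.
\newblock Universal mappings and fixed point theorems.
\newblock {\em Bulletin de l'Acad\'emie Polonaise des Sciences}, 15:433--438, 1967.

\bibitem{kucerovskyng:typeI}
D.~Kucerovsky and P.~W. Ng.
\newblock Decomposition rank and absorbing extensions of type {I} algebras.
\newblock {\em Journal of Functional Analysis}, 221:25--36, 2005.

\bibitem{kucerovskyng:unitary}
D.~Kucerovsky and P.~W. Ng.
\newblock The corona factorization property and approximate unitary equivalence.
\newblock {\em Houston Journal of Mathematics}, 32:531--550, 2006.

\bibitem{kucerovskyng:regularity}
D.~Kucerovsky and P.~W. Ng.
\newblock {$S$}-regularity and the corona factorization property.
\newblock {\em Mathematica Scandinavica}, 99:204--216, 2006.

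\bibitem{lance}
E.~C. Lance.
\newblock {\em Hilbert {C}*-modules: a toolkit for operator algebraists}.
\newblock Cambridge University Press, 1995.

\bibitem{ng:survey}
P.~W. Ng.
\newblock The corona factorization property.
\newblock arXiv:math/0510248, 2005.

\bibitem{ngwinter}
P.~W. Ng and W.~Winter.
\newblock Nuclear dimension and the corona factorization property.
\newblock arXiv:0904.0716, 2009.

\bibitem{opr}
E.~Ortega, F.~Perera, and M.~R{\o}rdam.
\newblock The corona factorization property, stability, and the {C}untz semigroup of a {C}*-algebra.
\newblock {\em International Mathematics Research Notices}, 2012(1):34--66, 2012.

\bibitem{pedersen}
G.~K. Pedersen.
\newblock {\em {C}*-algebras and their automorphism groups}.
\newblock Academic Press, 1979.

\bibitem{ppv}
M.~Pimsner, S.~Popa, and D.~Voiculescu.
\newblock Homogeneous {C}*-extensions of {$C(X)\otimes K(H)$}. {P}art {I}.
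\newblock {\em Journal of Operator Theory}, 1:55--108, 1979.

\bibitem{pol}
R.~Pol.
\newblock A weakly infinite-dimensional compactum which is not countable-dimensional.
\newblock {\em Proceedings of the American Mathematical Society}, 82:634--636, 1981.

\bibitem{robert}
L.~Robert.
\newblock Nuclear dimension and $n$-comparison.
\newblock {\em M\"unster Journal of Mathematics}, 4:65--71, 2011.

\bibitem{rordam:stability}
M.~R{\o}rdam.
\newblock Stability of {C}*-algebras is not a stable property.
\newblock {\em Documenta Mathematica}, 2:375--386, 1997.

\bibitem{rordam:finiteinfinite}
M.~R{\o}rdam.
\newblock A simple {C}*-algebra with a finite and an infinite projection.
\newblock {\em Acta Mathematica}, 191:109--142, 2003.

\bibitem{rubin}
L.~R. Rubin.
\newblock Hereditarily strongly infinite-dimensional spaces.
\newblock {\em Michigan Mathematical Journal}, 27:65--73, 1980.

\bibitem{takahashi}
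A.~Takahashi.
\newblock Hilbert modules and their representation.
\newblock {\em Revista Colombiana de Matem\'aticas}, 13:1--38, 1979.

\end{thebibliography}
\end{document}
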